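\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Car}{\mathsf C}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Maps to $\P^1$ with prescribed ramification]{Maps from a General Curve to $\P^1$ with Prescribed Ramification in Characteristic $p$}
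\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the number of separable maps from a general pointed curve to $\P^1$ with given ramification at the marked points. It holds in every genus and every odd characteristic, for arbitrary ramification indices, tame or wild. We also show that the maps have no first-order deformations. Both results rest on a Gieseker--Petri theorem for towers of rank two bundles on the Frobenius twists of the curve.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>2$. This paper answers the following question.

\begin{ques}\label{ques}
Let $(C,P_1,\dots,P_n)$ be a general pointed curve of genus $g$, and let $d,e_1,\dots,e_n$ be positive integers with $\sum_i(e_i-1)=2d-2-g$. Up to automorphisms of $\P^1$, how many separable maps $C\to\P^1$ of degree $d$ have ramification index $e_i$ at $P_i$ for every $i$?
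\end{ques}

In characteristic $0$ the answer is a Schubert number in every genus, by work of Logan \cite{Lo} and Osserman \cite{Os1}. In characteristic $p$, inseparable pencils absorb part of this number, and they typically move in families of excess dimension. Osserman \cite{Os2} answered the question when $g=0$ and all $e_i<p$. He left open both larger indices and higher genus.

Later work of Osserman gives the dimension of the space of tame maps \cite{Os3}, and existence criteria in genus $0$ \cite{Os4}. The genus $0$ problem is closely related to Mochizuki's dormant indigenous bundles \cite{Mo}. Wakabayashi has related three-point covers with large tame indices to dormant opers of higher level \cite{Wa1}, and has proved generic \'etaleness and factorization rules for these opers in all genera \cite{Wa2}. In positive genus, however, the opers do not count the maps of Question \ref{ques}, which have further ramification at unspecified points. We know of no earlier count in positive genus when inseparable pencils are present.

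\begin{notn}\label{notn}
Write $N_g(\{e_i\}_i)$ for the answer to Question \ref{ques}. For variables $q_0,q_1,\dots$, put
\[
[m]_j=\frac{q_j^m-q_j^{-m}}{q_j-q_j^{-1}},\qquad \chi_j=[2]_j,\qquad
\tau_j=q_{j-1}^p+q_{j-1}^{-p},\qquad h_j=[p]_{j-1}.
\]
Define Laurent polynomials $J_e$ by $J_0=0$, $J_1=1$ and
\begin{equation}\label{J}
J_{bp^j+e}=[b+1]_j\,J_e+[b]_j\,J_{p^j-e}\qquad(0\le b<p,\quad 0\le e\le p^j).
\end{equation}
Thus $J_e=[e]_0$ for $e\le p$. Define rational functions $H_j,H'_j$ by $H_0=\chi_0$, $H'_0=2$ and
\begin{equation}\label{H}
H_j\pm H'_j=\frac{\chi_j\pm2}{\tau_j\pm2}\Bigl(H_{j-1}\pm\frac p{h_j}H'_{j-1}\Bigr).
\end{equation}
Finally, $\CT$ takes the constant term of the Laurent expansion at $0$ in each variable in turn, beginning with the variable of highest index.
\end{notn}

\begin{thm}\label{main}
Choose $r\ge1$ with $e_i\le p^r$ for all $i$. The maps of Question \ref{ques} are finite in number and have no non-trivial first-order deformations. Their number is
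\begin{equation}\label{formula}
N_g(\{e_i\}_i)=-\frac12\CT\Biggl[(q_r-q_r^{-1})^2\prod_{j=1}^r\frac{q_{j-1}^{-p}-q_{j-1}^{p}}{h_j^2\,(\chi_j-\tau_j)}\cdot H_r^{\,g}\,\prod_{i=1}^nJ_{e_i}\Biggr].
\end{equation}
\end{thm}

The assertion about deformations is the case $\rho=0$ of the next theorem.

\begin{thm}\label{petri}
Let $d,e_1,\dots,e_n$ be any positive integers, and put $\rho=2d-2-g-\sum_i(e_i-1)$. On a general pointed curve, the scheme of separable maps to $\P^1$ of degree $d$ with index at least $e_i$ at $P_i$, taken modulo automorphisms of $\P^1$, is either empty or smooth of dimension $\rho$.
\end{thm}

\begin{rem}
The indices may be divisible by $p$. For $g=0$ and $e_i<p$, Theorem \ref{main} is the main theorem of \cite{Os2}; see Section \ref{s-ex}. Without marked points, Theorem \ref{petri} is a case of Gieseker's theorem \cite{Gi}; for two marked points in characteristic $0$, see also \cite{COP}. It is false for $p=2$ (Example \ref{two}). The $J_e$ are the polynomials by which Almkvist and Fossum \cite{AF} express Jordan blocks in the Green ring of a cyclic $p$-group.
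\end{rem}

Our method is to embed the separable pencils in a projective scheme built from Quot schemes of Frobenius direct images, and to show that for a general curve nothing has been added. Such Quot schemes were used for dormant opers by Joshi and Pauly \cite{JP}. The maps between our bundles are a parabolic form of Drinfeld's compactification of the diagonal of $\mathrm{Bun}_{\mathrm{SL}_2}$ (see \cite{Sc}). Fixing their determinants removes obstructions, as in \cite{KL,Os5}. Following a separable map into an inseparable limit modulo $p$th powers is an idea of \cite{Os2}, and the master space of Section \ref{s-count} is a device of Thaddeus \cite{Th}.

Section \ref{s-tr} constructs the compactification. Section \ref{s-fin} states a vanishing theorem and deduces from it Theorem \ref{petri} and the absence of a boundary. The vanishing theorem is proved for the three-pointed line in Section \ref{s-three}, and in general in Section \ref{s-deg}. We derive \eqref{formula} in Section \ref{s-count}, and give examples in Section \ref{s-ex}.

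\section{Translation to Towers of Bundles}\label{s-tr}

Our theorems assert constructible conditions on the pointed curve. We may therefore enlarge $k$ and assume the curve \emph{generic}, meaning that it lies over the generic point of $\mathcal M_{g,n}$ over $\mathbb F_p$. By adding points with $e_i=1$ we may assume $n\ge3$.

Let $C_j$ be the $j$th Frobenius twist of $C$, with function field $K_j\subset K_0$, and let $F:C_j\to C_{j+1}$ be the relative Frobenius. For $z\in K_0$ write $z_j=z^{p^j}$. The $k$-linear Cartier operator $\Car$ sends $z_j^m\,dz_j/z_j$ to $z_{j+1}^{m/p}\,dz_{j+1}/z_{j+1}$ if $p\mid m$, and to $0$ otherwise. A \emph{Higgs field} is a traceless endomorphism with values in rational $1$-forms. Applied to matrix entries, $\Car$ takes Higgs fields on $F^*\E$ to Higgs fields on $\E$. It preserves regularity and residues.

A \emph{valuation} on a vector space over a valued field will always be one admitting an orthogonal basis. Valuations pass to duals, tensor products and extensions of scalars, and any two on the same space have a common orthogonal basis. At a point of $C$ with uniformizer $z$, we give $K_j$ the restriction of $\ord$, and we set $\ord(h\,dz_j/z_j)=\ord h$. Thus a form is regular exactly when its order is positive. The operator $\Car$ does not decrease valuations.

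Let $G$ be the scheme of triples $(L,V,\{\ell_i\}_i)$, where $L$ has degree $d$, $V\subset H^0(L)$ is a separable pencil, and $\ell_i\subset V\cap H^0(L(-e_iP_i))$ is a line. The scheme of Theorem \ref{petri} is the open subscheme of $G$ where $V$ has no base points.

Until the end of Section \ref{s-count}, let $r\ge1$ be such that $p^{r+1}$ exceeds $d$ and all the $e_i$. Put
\[
m_{ij}=\lfloor(e_i-1)/p^j\rfloor,\qquad b_{ij}=m_{ij}-pm_{i,j+1},\qquad D_j=\textstyle\sum_im_{ij}P_i,\qquad m_j=\deg D_j.
\]
The $b_{ij}$ are the base $p$ digits of $e_i-1$.

For $1\le j\le r$, a \emph{parabolic bundle of level $j$} is a rank two bundle $\E_j$ on $C_j$, together with a one-dimensional vector space $\Delta_j$, an isomorphism $\det\E_j\cong\Delta_j\otimes\O(D_j)$, and a line $\ell_{ij}$ in the fiber at each $P_i$. At level $r+1$ we take $\E_{r+1}=V\otimes\O$ with $\dim V=2$, again with lines, and $\Delta_{r+1}=\det V$. At level $0$ we take a line bundle $\E_0=L$ of degree $d$, rigidified at a point.

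Choose a local basis $s_1,s_2$ of $\E_j$ at $P_i$ with $s_2$ spanning $\ell_{ij}$. Let $w$ be the valuation for which this basis is orthogonal and
\[
w(s_1)=0,\qquad w(s_2)=e_i-\tfrac12-p^jm_{ij}\in(0,p^j).
\]
A generator of $\Delta_j$ then has valuation $e_i-\frac12$, whatever $j$ is. On $L$ put $w=\ord$. Let $\cH_j\subset\mathcal Hom(F^*\E_{j+1},\E_j)$ be the sheaf of \emph{parabolic maps}, those with $w(\phi)\ge0$ at every $P_i$. If $s'_2$ spans $\ell_{i,j+1}$, the condition is
\begin{equation}\label{par}
\phi(s_2')\in z_j^{b_{ij}}(\O s_2+z_j\E_j)\quad(j\ge1),\qquad \phi(s'_2)\in z^{b_{i0}+1}L\quad(j=0).
\end{equation}
For $j\ge1$ the determinant maps $\cH_j$ to $\Lambda_j\otimes\O$, where $\Lambda_j=\Delta_{j+1}^*\otimes\Delta_j$. So the determinant of a global parabolic map is a constant.

\begin{defn}
Let $X$ parametrize parabolic bundles $\E_0,\dots,\E_{r+1}$ and maps $\phi_j\in H^0(\cH_j)$, for $0\le j\le r$, such that each adjoint map $\E_{j+1}\to F_*\E_j$ is injective.
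\end{defn}

For $j=r$ it is equivalent to ask that $V\to H^0(\E_r)$ be injective. Indeed, $V$ then gives a pencil of degree at most $d$ on $C$, and such a pencil cannot factor through $C_{r+1}$. Hence $X$ is obtained from $\operatorname{Pic}^dC$ by forming relative Quot schemes, flag bundles and a relative Grassmannian, and imposing closed conditions. In particular, $X$ is projective.

We give $X$ a derived structure over the smooth stack of the $\E_j$. The map $\phi_0$ is taken in the derived space of sections $R\Gamma(\cH_0)$. For $j\ge1$, the map $\phi_j$ is taken in the derived fiber product of
\[
R\Gamma(\cH_j)\xrightarrow{\ \det\ }R\Gamma(\O)\otimes\Lambda_j\longleftarrow\Lambda_j .
\]
If $\phi_j\ne0$, the differential of $\det$ is a nonzero map of sheaves $\cH_j\to\O$, so it is surjective on $H^1$. The relative tangent complex therefore lies in degrees $0$ and $1$, and its class is
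\begin{equation}\label{tangent}
R\Gamma(\cH_j)+H^1(\O)\otimes\Lambda_j .
\end{equation}
Thus $X$ is quasi-smooth and has a virtual class.

\begin{lem}\label{open}
The open subscheme of $X$ where $\det\phi_j\ne0$ for all $j\ge1$ is $G$, and it has virtual dimension $\rho$.
\end{lem}

\begin{proof}
If $\det\phi_j$ is a unit, then \eqref{par} shows that $\phi_j$ identifies $\E_j$, with its lines, with the modification of $F^*\E_{j+1}$ obtained by replacing $s_2'$ by $z_j^{-b_{ij}}s'_2$. The tangent complex of $(\E_j,\phi_j)$ relative to $\E_{j+1}$ is then acyclic. What remains is $(L,V,\{\ell_i\}_i)$, and injectivity of $\E_1\to F_*L$ says that the pencil is separable. The virtual dimension is $g+n-4+2(d+1-g)-\sum e_i=\rho$.
\end{proof}

\section{Finiteness Results}\label{s-fin}

Let $U_j$ be the complement of the marked points in $C_j$.

\begin{defn}
A \emph{tower} consists of the following data:
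\begin{itemize}
\item rank two bundles $\E_j$ on $U_j$, for $1\le j\le r+1$, with generic fibers $E_j$ and nowhere vanishing volume forms, where $\E_{r+1}=V\otimes\O$ has a constant volume form;
\item maps $\phi_j:F^*\E_{j+1}\to\E_j$ of constant determinant, for $1\le j\le r$;
\item a $K_0$-linear map $\phi_0:K_0\otimes E_1\to K_0$.
\end{itemize}
We require that the induced maps $E_{r+1}\to\dots\to E_1\to K_0$ be injective, and that the ratio of a basis of $V$ have degree less than $p^{r+1}$.
\end{defn}

We regard the $E_j$ as subspaces of $K_0$. Injectivity says that $\ker\phi_j$ contains no nonzero vector of $E_{j+1}$.

\begin{defn}
A \emph{Petri system} on a tower is a sequence of Higgs fields $\Psi'_j$ on $F^*\E_{j+1}$, for $0\le j\le r$, regular on $U_j$. Putting $\Psi_0=0$ and $\Psi_{j+1}=\Car\Psi'_j$, we require:
\begin{enumerate}
\item[(a)] $\phi_j\Psi'_j=\Psi_j\phi_j$;
\item[(b)] for $j\ge1$, $\det\Psi_j$ vanishes at every zero of $\phi_j$ in $U_j$;
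\item[(c)] at each $P_i$, the field $\Psi'_j$ is positive for some valuation on $E_{j+1}$;
\item[(d)] the $\mathfrak{sl}(V)$-valued form $\Psi_{r+1}$ has no residues.
\end{enumerate}
\end{defn}

The square of a Higgs field is minus its determinant, so (a) gives $\det\Psi'_j=\det\Psi_j$. The following theorem is proved in Sections \ref{s-three} and \ref{s-deg}.

\begin{thm}\label{vanish}
On a generic pointed curve with $n\ge1$ and $2g-2+n>0$, every Petri system is zero.
\end{thm}

\begin{cor}\label{smooth}
The scheme $G$ is empty or smooth of dimension $\rho$. In particular, Theorem \ref{petri} holds. If $\rho=0$, the points of $G$ are exactly the maps of Question \ref{ques}.
\end{cor}

\begin{proof}
Let $\cH$ be the sheaf of maps $V\otimes\O\to L$ sending each $\ell_i$ into $L(-e_iP_i)$, and let $\phi\in H^0(\cH)$ be a point of $G$. The obstruction space is the quotient of $H^1(\cH)$ by the contributions of the deformations of $L$ and of the $\ell_i$.

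By Serre duality, a functional on $H^1(\cH)$ is a map $\xi:L\to V\otimes\Omega$ whose polar part at $P_i$ has order at most $e_i$ and lies in $\ell_i$. It kills the deformations of $L$ if and only if $\phi\xi=0$. It kills those of $\ell_i$ if and only if $\xi\phi$ has no residue at $P_i$.

Given such a $\xi$, take the tower with $\E_j=V\otimes\O$ and $\phi_j=1$ for $j\ge1$, and put $\Psi'_j=\Car^j(\xi\phi)$. This is a Petri system. For (c), give $\ell_i$ the valuation $e_i-\frac12$ and a complementary line the valuation $0$; then $\phi$ has valuation at least $0$ and $\xi$ has positive valuation. Theorem \ref{vanish} gives $\xi=0$, so $G$ is unobstructed.

If $\rho=0$, a base point or an index larger than $e_i$ would give a point of $G$ for a problem with negative $\rho$. There are no such points.
\end{proof}

\begin{prop}\label{noboundary}
If $\rho=0$, then $X=G$.
\end{prop}

\begin{proof}
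Suppose that some point of $X$ has $\det\phi_{j_0}=0$. Restricting to the $U_j$ gives a tower, and we will construct a nonzero Petri system on it. Here ``positive'' refers to the valuations $w$.

For $j\ge1$, let $\cN_j$ be the sheaf of Higgs fields on $\E_j$ that are regular on $U_j$ and positive at the $P_i$. These have at most simple poles, with residues in $\Hom(\E_j|_{P_i}/\ell_{ij},\ell_{ij})$, so $\chi(\cN_j)=3g-3+n$. For $1\le j\le r$, let $\cP_j$ be the sheaf of pairs $(\Psi_j,\Psi'_j)$ of Higgs fields on $\E_j$ and $F^*\E_{j+1}$ that are regular on $U_j$, positive at the $P_i$, and satisfy (a) and (b). We claim that
\begin{equation}\label{chi}
\chi(\cP_j)\ge\chi(\cN_j).
\end{equation}

If $\det\phi_j\ne0$, then $\phi_j$ is an isometry at each $P_i$, and $\cP_j\cong\cN_j$. Otherwise let $A$ be the saturated image of $\phi_j$, let $M$ be its kernel, and let $B$ be its divisor of zeros on $U_j$. Condition (a) says that $\Psi_j$ preserves $A$, that $\Psi'_j$ preserves $M$, and that the eigenvalues on $A$ and on $F^*\E_{j+1}/M$ agree. This common eigenvalue gives an exact sequence
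\[
0\to\mathfrak n\oplus\mathfrak n'\to\cP_j\to\Omega(-B_{\mathrm{red}})\to0 .
\]
Here $\mathfrak n$ and $\mathfrak n'$ consist of the nilpotent fields with image in $A$ and $M$ respectively. On $U_j$ they are $A^2\otimes\Omega$ and $M^2\otimes\Omega$, and $\phi_j$ is a section of $A\otimes M$.

Choose rational sections of $A^2$ and $M^2$ with product $\phi_j^2$. Let $p^j\nu_i$ and $p^j\nu'_i$ be their valuations at $P_i$ as endomorphisms. Then $\nu_i+\nu'_i=2w(\phi_j)/p^j\ge0$. Also $\nu_i\notin\mathbb Z$, because the volume form has half-integral valuation. Hence
\[
\deg\mathfrak n+\deg\mathfrak n'=4g-4+2\deg B+\sum_i\bigl(\lceil\nu_i\rceil+\lceil\nu'_i\rceil\bigr)\ge4g-4+2\deg B+n,
\]
and \eqref{chi} follows.

Let $\cP_0=\Omega\otimes L^{-2}(\sum e_iP_i)$, so that $\chi(\cP_0)=n-3$. Let $\phi_0^\vee$ be the vector dual to $\phi_0$ under the volume form; it has valuation at least $e_i-\frac12$ at $P_i$. A section $\omega$ of $\cP_0$ therefore gives a positive Higgs field $\Psi'_0=\omega\,\phi_0^\vee\otimes\phi_0$ with $\phi_0\Psi'_0=0$.

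Push all these sheaves forward to $C_{r+1}$. Let $\cK\subset\bigoplus_{j=0}^r\cP_j$ be defined by the equations $\Psi_j=\Car\Psi'_{j-1}$ in $\cN_j$, for $1\le j\le r$, and by the vanishing of the $n$ residues of $\Car\Psi'_r$. The global sections of $\cK$ are Petri systems.

Each map $\Car:\cP_j\to\cN_{j+1}$ is generically surjective. This is clear if $\phi_j$ has rank two. If it has rank one, its kernel is spanned by a vector $(f,1)$ with $f\notin K_{j+1}$. Since $p>2$, the functions $1,f,f^2$ are independent over $K_{j+1}$, and so the nilpotent fields alone already surject.

We can therefore solve the equations defining $\cK$ generically, from the top down. This has two consequences. First, their cokernel is torsion, so $\chi(\cK)\ge(n-3)-n=-3$ by \eqref{chi}. Second, the map
\[
\cK\to\bigl(\mathfrak{sl}(V)\otimes\Omega_{C_{r+1}}\bigr)\oplus\Omega_{C_{j_0}},
\]
given by $\Psi_{r+1}$ and the eigenvalue at level $j_0$, is generically surjective. It is then surjective on $H^1$, so $h^1(\cK)\ge4$. Thus $h^0(\cK)\ge1$, contradicting Theorem \ref{vanish}.
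\end{proof}

Since $G$ is reduced of the expected dimension, we conclude that
\begin{equation}\label{virt}
N_g(\{e_i\}_i)=\deg[X]^{\mathrm{vir}}.
\end{equation}

\section{The Case of Three Points}\label{s-three}

We first show that the valuation in (c) may be taken to be a canonical one.

\begin{lem}\label{canonical}
In a Petri system, $\Psi'_j$ is positive at $P_i$ for the valuation that $\ord_{P_i}$ induces on $E_{j+1}\subset K_0$.
\end{lem}

\begin{proof}
By induction, $\Psi_j$ is positive. For the induced valuations, $\phi_j$ is isometric on $E_{j+1}$ and has valuation $0$. So $\phi_j\Psi'_j$ and $\det\Psi'_j$ are positive.

Take a basis $u_1,u_2$ of $E_{j+1}$ that is orthogonal both for the induced valuation and for the one in (c). The diagonal entries of $\Psi'_j$ are then positive. If $\Psi'_j$ were not positive, we would have, say, $\Psi'_ju_2=\beta u_1-\alpha u_2$ with $\ord(\beta u_1)\le\ord u_2<\ord(\alpha u_2)$. This gives $\ord(\phi_j\Psi'_ju_2)\le\ord u_2$, a contradiction.
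\end{proof}

\begin{lem}\label{three}
On $\P^1$ with three marked points, a system satisfying \textup{(a)} and \textup{(c)} is zero.
\end{lem}

\begin{proof}
Suppose not, and take the least $j$ with $\Psi'_j\ne0$. Then $\phi_j\Psi'_j=0$, so in a basis of $E_{j+1}$ we have
\[
\Psi'_j=\omega\begin{pmatrix}f&-f^2\\1&-f\end{pmatrix},\qquad f\notin K_{j+1}.
\]
The quadratic differential $Q=\omega\,df$ on $C_j$ is nonzero. If $\Psi'_j=M\,dz_j$, then $Q^2=-\det(dM/dz_j)\,dz_j^4$. This shows that $Q^2$ is independent of the basis and regular on $U_j$. At $P_i$, use an orthogonal basis, the form $dz_j/z_j$ and the derivation $z_j\,d/dz_j$. The same formula and (c) show that $Q$ has at most a simple pole. But no nonzero quadratic differential on $\P^1$ has only three simple poles.
\end{proof}

\section{The Degeneration Argument}\label{s-deg}

Let $R$ be a complete discrete valuation ring of characteristic $p$ with algebraically closed residue field. Suppose that $(C,\{P_i\}_i)$ is the generic fiber of a stable curve over $R$ with exactly one node, and that it carries a nonzero Petri system. We make finite extensions of $R$ freely.

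Let $\Gamma$ be the skeleton. It has a vertex for each component, one edge for the node, and an infinite leg for each $P_i$. Each $s\in\Gamma$ gives a valuation $v_s$ on $K_0$, and hence on the $E_j$. For rational $s$, the residue curve $\tilde C_s$ is marked by the directions of $\Gamma$ at $s$. If $s$ is an interior point of the edge or of a leg, it is $\P^1$ marked at $0$ and $\infty$. On the corresponding open annulus we take a coordinate $z$, give $dz_j/z_j$ the valuation $0$, and parametrize by $s=v_s(z)$.

Along a short segment of $\Gamma$, the powers $1,z,\dots,z^{p^j-1}$ of a suitable function $z$ form an orthogonal basis of $K_0$ over $K_j$. By Gaussian elimination, $\Gamma$ is then a finite union of closed segments on each of which $E_j$ has an orthogonal basis. It follows that $v_s(\Psi'_j)$ is continuous and piecewise linear, with rational break points. Its outgoing slope in a given direction is the order of the rescaled reduction of $\Psi'_j$ at the corresponding point of $\tilde C_s$. Its eventual slope on a leg is the order at $P_i$, which is positive by Lemma \ref{canonical}. So after multiplying the system by a constant, we may assume that
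\begin{equation}\label{min}
\min_{j,\ s\in\Gamma}v_s(\Psi'_j)=0 .
\end{equation}
From now on we shift the valuations on each $E_j$ so that the volume form has valuation $0$.

\begin{lem}\label{reduce}
For rational $s$, the tower reduces to a tower on $\tilde C_s$. The $\Psi'_j$ reduce to regular Higgs fields $\tilde\Psi'_j$ satisfying \textup{(a)} and \textup{(b)}.
\end{lem}

\begin{proof}
Take a semistable model having $\tilde C_s$ as a component. Remove the other components and the marked sections, leaving a regular surface. The bundle $\E_j$ and the unit ball of $v_s$ define a reflexive, hence locally free, sheaf on its $j$th twist. Scale each $\phi_j$ to have valuation $0$. The maps, volume forms and Higgs fields are then regular in codimension one, so they extend and can be reduced.

The inclusions $E_{j+1}\subset E_j\subset K_0$ are isometric up to shifts, so they remain injective after reduction. The reduction $\tilde V$ of $V$ is a pencil of degree less than $p^{r+1}$. A basis of it is therefore independent over $\tilde K_{r+1}$, which shows that $\tilde\E_{r+1}=\tilde V\otimes\O$.

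Condition (a) is clear. For (b), consider a point where $\det\tilde\Psi_j\ne0$. Over the completed local ring of the surface, $\Psi_j$ and $\Psi'_j$ diagonalize, and $\phi_j$ becomes diagonal. By (b) and the constancy of $\det\phi_j$, each diagonal entry either is zero or has no zeros on the generic fiber. It is thus a constant times a unit, so $\tilde\phi_j$ does not vanish at the point.
\end{proof}

At an interior point, write $\delta=\ord_0+\ord_\infty$. A nonzero Laurent polynomial has $\delta\le0$, with equality only for monomials. By the Birkhoff decomposition, a bundle on $\Gm$ with valuations at $0$ and $\infty$ has a basis that is orthogonal for both.

\begin{lem}\label{types}
Let $s$ be a rational interior point, and let $u_1,u_2$ be such a basis of $\tilde\E_{l+1}$. Then
\[
\tilde\Psi'_l=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}\frac{dz_l}{z_l}
\]
with $\alpha$ constant, and one of the following holds:
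\begin{enumerate}
\item[(I)] $\beta\gamma=0$, so that $\tilde\Psi'_l$ and $\tilde\Psi_{l+1}$ are triangular with the same diagonal;
\item[(II)] $\beta\gamma$ is a nonzero constant, $\tilde\Psi_{l+1}$ is diagonal with entries $\pm\alpha\,dz_{l+1}/z_{l+1}$, and $\delta(u_1)=\delta(u_2)=0$; moreover, $\ord_0u_1$ and $\ord_0u_2$ lie in $\frac12p^l\mathbb Z$.
\end{enumerate}
For $l=r$ we may take $u_1,u_2\in\tilde V$, and $\tilde\Psi_{r+1}$ is then triangular with constant diagonal.
\end{lem}

\begin{proof}
By \eqref{min}, $\tilde\Psi'_l$ has order at least $0$ at both $0$ and $\infty$. So $\alpha$ is constant. Also $\beta\ne0$ forces $\delta(u_2)\le\delta(u_1)$, and $\gamma\ne0$ forces the opposite inequality. Note that $\delta(u_1)+\delta(u_2)=0$.

If $\beta\gamma\ne0$, then $\beta$ and $\gamma$ are constant multiples of $z_l^{m}$ and $z_l^{-m}$, where $p^lm=\ord_0u_2-\ord_0u_1$. Vectors of $\tilde K_0$ that are orthogonal over $\tilde K_{l+1}$ have distinct orders modulo $p^{l+1}$. Hence $p\nmid m$, and $\Car$ kills the off-diagonal entries. Since $\ord_0u_1+\ord_0u_2\in p^{l+1}\mathbb Z$, we obtain (II).

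For the last assertion, choose a basis of $\tilde V$ with distinct orders at $0$ and distinct orders at $\infty$. These orders differ by less than $p^{r+1}$, so the basis is orthogonal at both points. The argument above, applied to $\tilde\Psi_{r+1}$, shows that two nonzero off-diagonal entries would make the difference divisible by $p^{r+1}$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{interior}
The minimum in \eqref{min} is not attained in the interior of the edge or of a leg.
\end{prop}

\begin{proof}
Suppose that it is attained in the interior of the edge or leg $I$. Take the least $j$ with $v_s(\Psi'_j)=0$ at some interior point $s$ of $I$; we may take $s$ rational. Then $\tilde\Psi_j=0$ at all interior points of $I$.

The function $-\det\Psi_l/(dz_l/z_l)^2$ is analytic on the open annulus and has valuation at least $0$ there. It therefore reduces to the same constant $\mu_l$ at all interior points. We have $\mu_{l+1}=\mu_l$ in case (I), and $\mu_{l+1}\ne\mu_l$ in case (II).

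At $s$, the field $\tilde\Psi'_j$ is nonzero and nilpotent, and its image is killed by $\tilde\phi_j$. Since $\tilde\phi_j$ kills neither $u_1$ nor $u_2$, we are in case (II), with $\alpha^2=-\beta\gamma$. So $\mu_{j+1}=\lambda^2$ with $\lambda\ne0$. On a leg this is impossible, because $v_s(\Psi_{j+1})$ tends to infinity. Thus $I$ is the edge.

Let $i\le r+1$ be maximal with $\mu_{j+1}=\dots=\mu_i$. At every rational interior point, the levels $j<l<i$ are of type (I). Level $j$ is of type (II), and so is level $i$ if $i\le r$. We will construct a function on $I$ that is affine of nonzero slope but has the same limit at both ends.

\emph{Slopes.} Work on any closed subannulus. For $j<l\le i$, the field $\Psi_l$ has eigenvalues reducing to $\pm\lambda\,dz_l/z_l$. Its eigenprojections have valuation at least $0$, so $\E_l$ is the orthogonal sum of two eigenline bundles. Choose generators $e_l^\pm$ of these whose wedge is the volume form, and put
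\[
n_l(s)=v_s(e^+_l)=-v_s(e^-_l).
\]
Define $e'^\pm_l$ and $n'_l$ in the same way from $\Psi'_l$. The slope of $n_l$ jumps at $s$ by $\delta(\tilde e^+_l)$, and likewise for $n'_l$. Write $f\sim f'$ if $f-f'$ is affine with slope in $\frac12p^{j+1}\mathbb Z$.

In case (II), every nonzero section over $\Gm$ has $\delta\le0$. Both eigenvectors therefore have $\delta=0$, and there is no jump. It follows that $n_{j+1}$ is affine, and that $n'_i\sim0$ if $i\le r$. The vectors $\tilde e^\pm_{j+1}$ have distinct orders modulo $p^{j+1}$, so
\[
n_{j+1}\not\sim0 .
\]
In case (I), $\tilde\Psi'_l$ and $\tilde\Psi_{l+1}$ have a basis vector as a common eigenvector, with the same eigenvalue. The corresponding generators reduce to multiples of it by monomials in $z_l$. Hence
\[
n'_l\sim n_{l+1}\qquad(j<l<i).
\]

Suppose that $i=r+1$, and let $\varrho\in\mathfrak{sl}(V)$ be the residue of $\Psi_{r+1}$ along the annulus. It reduces to the constant term of $\tilde\Psi_{r+1}$, which by Lemma \ref{types} is triangular with eigenvalues $\pm\lambda$. By (d) and the residue theorem, the node must then be non-separating. Let $n_\infty$ be the valuation of an eigenvector of $\varrho$ in $V$ whose eigenvalue reduces to $\lambda$. As in case (I), $n_{r+1}\sim n_\infty$. The function $n_\infty$ is continuous on $\Gamma$, so it has the same limit at both ends of the loop $I$.

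For $j<l\le\min(i,r)$, condition (a) gives $\phi_le'^\pm_l=h^\pm e_l^\pm$. By (b) and the constancy of $\det\phi_l$, each $h^\pm$ is zero or a unit. Let $f^\pm_l(s)$ be the valuation of the restriction of $\phi_l$ to the $\pm$ eigenline. It is defined on the whole open edge, and
\[
f_l^\pm=v_s(h^\pm)\pm(n_l-n'_l),\qquad \min(f_l^+,f_l^-)=v_s(\phi_l),\qquad f_l^++f_l^-=v(\det\phi_l).
\]
Put $f_l=f_l^+$ if $h^+\ne0$, and $f_l=-f_l^-$ otherwise. Then $f_l\sim n_l-n'_l$.

Let $f$ be the sum of the $f_l$, with $n_\infty$ added if $i=r+1$. The sum telescopes to give $f\sim n_{j+1}$. Thus $f$ is affine with nonzero slope.

\emph{The ends.} It remains to show that each $f_l$ has the same limit at both ends. If $\tilde\phi_l$ has rank two at an end, then $f_l^+$ and $f_l^-$ both tend to $\frac12v(\det\phi_l)$ there. So we are done unless $\tilde\phi_l$ has rank one at some vertex.

In that case its image is an eigenline of $\tilde\Psi_l$. The eigenvalue is a rational form $\eta$ on the component, with $\eta^2=-\det\tilde\Psi_l$. By (c), $\det\Psi_l$ has at most simple poles at the $P_i$. So the only poles of $\eta$ are at the branches of the node, where it has simple poles with residues $\pm\lambda$.

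By the residue theorem the node is non-separating, and the two residues are opposite. The annulus has opposite orientations at the two branches. Hence a lift $\hat\eta$ of $\eta$ reduces to $\sigma\lambda\,dz_l/z_l$ near both ends, with the same sign $\sigma$. The inequality $v_s(\Psi_l\phi_l-\hat\eta\phi_l)>v_s(\phi_l)$ holds at the vertex, and therefore near it. So $f_l^\sigma=v_s(\phi_l)$ near both ends. Thus $f_l^\sigma$ has the same limit at both ends, and so does $f_l^{-\sigma}$ if it is finite. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
We use induction on $3g-3+n$, starting from Lemma \ref{three}. If $(g,n)\ne(0,3),(1,1)$, choose a boundary divisor of $\overline{\mathcal M}_{g,n}$ with a separating node. If $(g,n)=(1,1)$, choose the nodal cubic. A nonzero Petri system is defined over a finitely generated field, and the valuation of the chosen divisor extends to a discrete valuation of that field. We are then in the situation of this section, and the pointed components of the special fiber are generic.

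By Proposition \ref{interior}, the minimum \eqref{min} is attained at a vertex and only at vertices. The reduced system at such a vertex is nonzero, and it satisfies (a) and (b) by Lemma \ref{reduce}. If $\tilde\Psi'_j\ne0$, then all outgoing slopes of $v_s(\Psi'_j)$ are positive, which is (c).

For $(g,n)=(1,1)$ this contradicts Lemma \ref{three}. In the separating case, $\tilde\Psi_{r+1}$ has no residues at the reductions of the $P_i$, and hence none at the node. So (d) holds too, contradicting the induction hypothesis.
\end{proof}

\section{The Count}\label{s-count}

Assume $\rho=0$. By \eqref{virt}, it remains to compute $\deg[X]^{\mathrm{vir}}$. We use the virtual localization formula over an arbitrary field \cite[Theorem D]{AKLPR}. It says that the virtual class of a quasi-smooth derived algebraic space of finite type with a $\Gm$-action is the push-forward of $[Y]^{\mathrm{vir}}/e(N)$. Here $Y$ is the fixed locus, carrying the fixed part of the tangent complex, and $N$ is the moving part.

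\subsection*{Reduction to line bundles}
A \emph{parabolic line bundle} $A_l$ of level $l$ is a line bundle on $C_l$ with a choice, at each $P_i$, of one of the two values $w(s_1),w(s_2)$ as the valuation of a generator. At level $r+1$ we require $A_{r+1}$ to be a one-dimensional vector space tensored with $\O$.

For $0\le j\le r$, let $X_j$ parametrize $\E_0,\dots,\E_j$ and $\phi_0,\dots,\phi_{j-1}$ as in $X$, together with $A_{j+1},\dots,A_{r+1}$ and nonzero parabolic maps
\[
\sigma:F^*A_{j+1}\to\E_j,\qquad F^*A_{l+1}\to A_l\quad(j<l\le r).
\]
Since $0\le\deg A_l\le d/p^l$, this is a projective scheme. Let $X_{r+1}\to X$ be the bundle of lines $\sigma:S\hookrightarrow V$. All these spaces have derived structures as in Section \ref{s-tr}.

A point of $X_{j-1}$ determines split bundles $\E_j=A_j\oplus B_j$, where $B_j=A_j^{-1}(D_j)\otimes\Delta_j$ is given the complementary weights. Let $x_j$ and $y_j$ be the first Chern classes of $A_j^*$ and $B_j^*$ at a point of the curve. We treat $y_j$ as a formal variable.

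\begin{lem}\label{wall}
Let $1\le j\le r+1$, and let $\Phi$ be a polynomial in Chern classes of perfect complexes formed from the universal bundles and lines on $X_j$. Then $\int_{X_j}\Phi$ is the coefficient of $y_j^{-1}$ in $\int_{X_{j-1}}\Phi/e(N_j)$, expanded at $y_j=\infty$. For $j\le r$, the class $N_j$ is
\begin{multline*}
-R\Gamma(A_j^*B_j\oplus B_j^*A_j)+\sum_iT_{\ell_{ij}}\P^1\\
+R\Gamma\cH(A_{j+1},B_j)+R\Gamma\cH(B_j,\E_{j-1})+H^1(\O)\otimes\Lambda_{j-1},
\end{multline*}
where $\cH$ denotes parabolic maps, and the last term is omitted if $j=1$. For $j=r+1$, the first term is replaced by $-\Hom(A_j,B_j)-\Hom(B_j,A_j)$ and the third by $\Hom(A_j,B_j)$, these being spaces of linear maps.
\end{lem}

\begin{proof}
Let $j\le r$, and let $\psi:\E_j\to F_*\E_{j-1}$ be the adjoint of $\phi_{j-1}$. Define $\mathbb M$ as we defined $X_j$, but add an element $\zeta\in\Delta_j^*$, and replace the injectivity of $\psi$ by the conditions
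\[
\psi\sigma\ne0,\qquad(\zeta,\textstyle\bigwedge^2\psi)\ne(0,0).
\]
Since $\phi_{j-1}\ne0$, this is quasi-smooth. It is of finite type, because the saturated image of $\sigma$ has bounded degree. An automorphism of a point fixes $\sigma$ and $\psi$. If $\psi$ is not injective, it also has determinant $1$, so it is trivial in either case. The same holds infinitesimally, so $\mathbb M$ is an algebraic space.

We check the valuative criterion of properness. Over a discrete valuation ring with uniformizer $\pi$, the data below level $j$ extend uniquely. The $A_l$ also extend uniquely, once we require $\psi\sigma$ and the maps between them to remain nonzero modulo $\pi$. Extending $\E_j$ amounts to choosing a lattice at the generic point of the special fiber, because reflexive sheaves on a regular surface are locally free.

At that generic point $\psi\sigma$ is primitive, so we can choose an integral functional $\mu$ with $\mu(\psi\sigma)=1$. Any admissible lattice is then $\langle\sigma,\pi^\nu u\rangle$, where $u$ is a fixed generator of $\ker\mu\psi$. There is exactly one $\nu$ for which $(\zeta,\bigwedge^2\psi)$ is integral and nonzero modulo $\pi$, and for this $\nu$ the map $\psi$ is integral. The lines $\ell_{ij}$ extend uniquely, and the remaining conditions are closed. So $\mathbb M$ is proper.

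Let $\Gm$ scale $\zeta$, with equivariant parameter $t$. The locus $\zeta=0$ is fixed. It is $X_j$, and its normal bundle has class $c_1(\Delta_j^*)+t$.

At a fixed point with $\zeta\ne0$, the group acts on $\E_j$ with non-trivial determinant, fixing $\sigma$, $\psi$ and the lines. Hence $\E_j=A_j\oplus B_j$, the map $\sigma$ lands in $A_j$, the map $\psi$ kills $B_j$, and each line is a fiber of a summand. This fixed locus is $X_{j-1}$, and on it $x_j+y_j+t=0$. By \eqref{tangent}, the fixed part of the tangent complex is the tangent complex of $X_{j-1}$, and the moving part is $N_j$.

The equivariant integral of $\Phi$ over $\mathbb M$ is a polynomial in $t$, so its coefficient of $t^{-1}$ vanishes. This is the assertion. For $j=r+1$ the proof is the same, with $\psi:V\to H^0(\E_r)$ and with lattices in $V$.
\end{proof}

We have $\deg[X]^{\mathrm{vir}}=\frac12\int_{X_{r+1}}c_1(\Hom(S,V/S))$. Apply Lemma \ref{wall} for $j=r+1,\dots,1$. The final space $X_0$ is a union of iterated virtual projective bundles over products of $r+1$ Jacobians. Their hyperplane classes are $t_j=x_{j+1}-x_j$, where $x_0=0$. Pushing forward along the virtual projectivization of a complex means dividing by its twisted Euler class and taking the coefficient of $t_j^{-1}$. These Euler classes and those of the $N_j$ together make up all of $R\Gamma(\cH_j)$.

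For a family of line bundles $M$ with first Chern class $\xi$ at a point, Grothendieck--Riemann--Roch gives
\[
e(R\Gamma M)^{-1}=\xi^{\,g-1-\deg M}\exp(\theta_M/\xi),
\]
where $\theta_M$ is the pull-back of the theta class. The exponentials from $A_j^*B_j$ and $B_j^*A_j$ cancel.

Put $u_j=x_{j+1}+y_{j+1}-x_j-y_j$ and $a_j=\deg A_j$. Assign to $x_j$ and $y_j$ the degrees $a_j$ and $m_j-a_j$, and to $x_0$ the degree $d$; there is no $y_0$. We find that $N_g(\{e_i\}_i)$ is the sum over $a_1,\dots,a_r\in\mathbb Z$ of the coefficient of $\prod_{j=0}^r(t_jy_{j+1})^{-1}$ in
\begin{equation}\label{integrand}
-\frac12(x_{r+1}-y_{r+1})^2\,\Theta^g\prod_{i=1}^n\mathcal J_i\prod_{j=0}^rW_j\prod_{j=1}^r\frac{(-1)^{m_j+1-g}(x_j-y_j)^{2-2g}}{u_j^{\,g}} .
\end{equation}
The expansion is in powers of $t_0/y_1$, $t_j/y_j$ and $y_j/y_{j+1}$. Only finitely many terms are nonzero, since empty projective bundles contribute zero. The three factors not yet defined are as follows.

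First,
\[
W_j=\prod(\xi'-\xi)^{g-1+p\deg\xi'-\deg\xi},
\]
the product being over $\xi'\in\{x_{j+1},y_{j+1}\}$ and $\xi\in\{x_j,y_j\}$.

Second, $\Theta^g$ is the integral of the remaining exponentials over the Jacobians. Since $F^*$ multiplies the intersection form on $H^1$ by $p$, the factor $\Theta$ is the determinant of the quadratic form
\[
\sum_{j=0}^r\sum_{\xi',\xi}\frac{(\alpha_j\mp\sqrt p\,\alpha_{j+1})^2}{\xi'-\xi}
\]
in $\alpha_0,\dots,\alpha_r$. Here $\alpha_{r+1}=0$, and the minus sign is taken when $\xi$ and $\xi'$ are both $x$'s or both $y$'s.

Third, $\mathcal J_i$ is the sum over the positions of the lines at $P_i$. Put $\Pi_j(\xi)=(\xi-x_j)(\xi-y_j)$. Let $\xi$ and $\xi'$ be the classes of $\ell_{ij}^*$ and $\ell_{i,j+1}^*$, and let $\bar\xi$ be the other root of $\Pi_j$. The line $\ell_{ij}$ contributes $1/(\xi-\bar\xi)$. Condition \eqref{par} contributes $\Pi_j(\xi')^{b_{ij}}(\xi'-\bar\xi)$ for $j\ge1$, and $\xi'^{\,b_{i0}+1}$ for $j=0$. Summing over $\xi$ is Lagrange interpolation. So if we define
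\[
\varphi_0=\xi^{b_{i0}+1},\qquad \varphi_j=(\varphi_{j-1}\bmod\Pi_j)\,\Pi_j^{b_{ij}},
\]
then $\mathcal J_i$ is the divided difference of $\varphi_r$ at $x_{r+1},y_{r+1}$.

\subsection*{A change of variables}
Introduce variables $c_0$, $q_0,\dots,q_r$ and $Z_1,\dots,Z_r$. For the moment, put
\[
\tau_j=Z_j+Z_j^{-1},\qquad h_j=\frac{Z_j-Z_j^{-1}}{q_{j-1}-q_{j-1}^{-1}},\qquad c_j=\frac{c_{j-1}}{h_j},\qquad S_j=c_j^2(\chi_j-\tau_j).
\]
These $\tau_j$ and $h_j$ agree with Notation \ref{notn} when $Z_j=q_{j-1}^p$. Set $x_1=c_0q_0$ and $y_1=c_0/q_0$, and for $j\ge1$ set
\begin{align*}
x_{j+1}-x_j&=c_j(q_j-Z_j),& x_{j+1}-y_j&=c_j(q_j-Z_j^{-1}),\\
y_{j+1}-x_j&=c_j(q_j^{-1}-Z_j),& y_{j+1}-y_j&=c_j(q_j^{-1}-Z_j^{-1}).
\end{align*}
Then $x_j-y_j=c_j(Z_j-Z_j^{-1})$ and $u_j=c_j(\chi_j-\tau_j)$. The values of $\Pi_j$ at $x_{j+1}$ and $y_{j+1}$ are $S_jq_j$ and $S_j/q_j$.

With $\kappa_j=2a_j-m_j$ and $\kappa_{r+1}=0$, we get
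\begin{equation}\label{W}
W_0=c_0^{2g-2-2d+pm_1}q_0^{p\kappa_1},\qquad
W_j=(-1)^{m_j}S_j^{2g-2+pm_{j+1}-m_j}q_j^{p\kappa_{j+1}}Z_j^{-\kappa_j}.
\end{equation}

\begin{lem}\label{factors}
We have
\[
\mathcal J_i=c_0^{b_{i0}}\prod_{j=1}^rS_j^{b_{ij}}\cdot\hat J_i,\qquad
c_0\,\Theta\prod_{j=1}^r\frac{-S_j^2}{(x_j-y_j)^2u_j}=\hat H_r,
\]
where $\hat J_i$ and $\hat H_r$ become $J_{e_i}$ and $H_r$ on setting $Z_j=q_{j-1}^p$.
\end{lem}

\begin{proof}
Write $b_j=b_{ij}$. The values of $\varphi_j$ at $x_{j+1}$ and $y_{j+1}$ are
\[
c_0^{b_0+1}\prod_{l=1}^j\bigl(S_l^{b_l}/h_l\bigr)\cdot f_j(q_j^{\pm1}),
\]
where $f_0(q)=q^{b_0+1}$ and $f_j(q)=q^{b_j}(\bar J^{(j-1)}+qJ^{(j-1)})$, with
\[
J^{(j)}=\frac{f_j(q_j)-f_j(q_j^{-1})}{q_j-q_j^{-1}},\qquad
\bar J^{(j)}=\frac{Z_{j+1}f_j(q_j^{-1})-Z_{j+1}^{-1}f_j(q_j)}{q_j-q_j^{-1}}.
\]
This follows by induction, because an affine function of $\xi$ taking the values $\mu+\nu Z_j^{\pm1}$ at $x_j,y_j$ takes the values $\mu+\nu q_j^{\pm1}$ at $x_{j+1},y_{j+1}$. We obtain the first formula with $\hat J_i=J^{(r)}$.

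When $Z_{j+1}=q_j^p$, the recursion reads
\begin{align*}
J^{(j)}&=[b_j+1]_jJ^{(j-1)}+[b_j]_j\bar J^{(j-1)},\\
\bar J^{(j)}&=[p-b_j]_j\bar J^{(j-1)}+[p-b_j-1]_jJ^{(j-1)}.
\end{align*}
By \eqref{J}, $J^{(j)}=J_e$ and $\bar J^{(j)}=J_{p^{j+1}-e}$, where $e=1+\sum_{l\le j}b_lp^l$.

For the second formula, the $j$th summand of the quadratic form is
\[
\frac{\sigma_j}{c_j}(\alpha_j^2+p\alpha_{j+1}^2)\pm\frac{2\sqrt{p(\sigma_j^2-4)}}{c_j}\,\alpha_j\alpha_{j+1},
\qquad\sigma_0=\chi_0,\quad\sigma_j=\frac{4-\chi_j\tau_j}{\chi_j-\tau_j}.
\]
Let $\Theta_j$ be the principal minor on $\alpha_0,\dots,\alpha_j$, with $\Theta_{-1}=1$, and put
\[
\Theta'_j=\tfrac12\bigl(\sigma_j\Theta_j-(\sigma_j^2-4)\Theta_{j-1}/c_j\bigr).
\]
The three-term recursion for tridiagonal determinants becomes
\[
c_0(\Theta_0\pm\Theta_0')=\chi_0\pm2,\qquad
c_j(\Theta_j\pm\Theta'_j)=(\sigma_j\pm2)\Bigl(\Theta_{j-1}\pm\frac p{h_j}\Theta'_{j-1}\Bigr).
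\]
Finally,
\[
\sigma_j\pm2=\frac{(\chi_j\pm2)(\tau_j\mp2)}{\tau_j-\chi_j},\qquad
\frac{-S_j^2}{(x_j-y_j)^2u_j}=\frac{c_j(\tau_j-\chi_j)}{\tau_j^2-4}.
\]
Multiplying these gives \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Finiteness and the absence of deformations were shown in Corollary \ref{smooth}.

The expansion parameters $t_0/y_1$, $t_j/y_j$ and $y_j/y_{j+1}$ equal $q_0^2$, $-Z_j^2$ and $q_j/Z_j$, each multiplied by a power series in $q_0,Z_l,q_l/Z_l$ with constant term $1$. Modulo differentials of earlier variables,
\[
dx_1\wedge dy_1=2c_0^2\,\frac{dq_0}{q_0}\wedge\frac{dc_0}{c_0},\qquad
dx_{j+1}\wedge dy_{j+1}=\frac{2S_j}{Z_j-Z_j^{-1}}\,\frac{dq_j}{q_j}\wedge\frac{dZ_j}{Z_j}.
\]
The matrix of leading exponents of the substitution has determinant $2^{r+1}$. In the change of variables formula for residues, this cancels the factors of $2$.

Substitute \eqref{W} and Lemma \ref{factors} into \eqref{integrand}. We have $\sum_ib_{ij}=m_j-pm_{j+1}$ and $m_0=2d-2-g$, so the variable $c_0$ drops out. The required coefficient is then the constant term of $\Xi\cdot\prod_{j=1}^r(q_{j-1}^p/Z_j)^{\kappa_j}$, where
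\[
\Xi=-\frac12(q_r-q_r^{-1})^2\prod_{j=1}^r\frac{Z_j^{-1}-Z_j}{h_j^2(\chi_j-\tau_j)}\cdot\hat H_r^{\,g}\prod_i\hat J_i
\]
is a monomial times a power series in $q_0,Z_j,q_j/Z_j$.

We must sum over $\kappa_j\equiv m_j\pmod2$. For such $\kappa$, the expression is invariant under each involution $(q_j,Z_j)\mapsto(-q_j,-Z_j)$, since these fix the $x$'s and $y$'s. For any other $\kappa$, it is odd under the involution for the largest $j$ at which the parity is wrong, so it has no constant term. We may therefore sum over all $\kappa\in\mathbb Z^r$. This has the effect of setting $Z_j=q_{j-1}^p$, and it proves \eqref{formula} whenever $p^{r+1}$ exceeds $d$ and the $e_i$.

It remains to lower $r$. Define
\[
\cR_j(f)=\CT_{q_j}\frac{(q_j-q_j^{-1})^2f}{(\chi_j-\tau_j)(q_{j-1}^{-p}-q_{j-1}^p)}.
\]
Then \eqref{formula} reads
\begin{equation}\label{Rform}
N_g(\{e_i\}_i)=-\tfrac12\CT_{q_0}\Bigl[(q_0-q_0^{-1})^2\,\cR_1\cdots\cR_r\Bigl(H_r^{\,g}\prod_iJ_{e_i}\Bigr)\Bigr].
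\end{equation}
With $Q=q_{j-1}^p$, a direct expansion gives, for $m\ge1$,
\begin{equation}\label{R}
\cR_j([m]_j)=\frac{Q^{-m}+Q^m}{Q^{-1}-Q}=[m]_j\big|_{\chi_j=\tau_j}+\frac{2Q^m}{Q^{-1}-Q}.
\end{equation}

Suppose that $r\ge2$ and all $e_i\le p^{r-1}$, so that the $J_{e_i}$ involve neither $q_{r-1}$ nor $q_r$. By \eqref{H}, $H_r$ is a polynomial in $\chi_r$ whose coefficients are regular at $q_{r-1}=0$, and its value at $\chi_r=\tau_r$ is $H_{r-1}$. So \eqref{R} gives
\[
\cR_r(H_r^{\,g})=H_{r-1}^{\,g}+O(q_{r-1}^{2p}).
\]
The error term is killed by $\cR_{r-1}$, whose kernel has only a simple pole at $q_{r-1}=0$. Hence \eqref{Rform} has the same value for $r$ and $r-1$.
\end{proof}

\section{Examples and Further Questions}\label{s-ex}

Suppose first that all $e_i\le p$, so that we may take $r=1$. Write $q=q_0$, $[m]=[m]_0$, $Q=q^p$ and $\Delta=Q^{-1}-Q$. Then
\[
N_g(\{e_i\}_i)=-\tfrac12\CT\Bigl[(q-q^{-1})^2\,\Phi_g\prod_i[e_i]\Bigr],\qquad\Phi_g=\cR_1(H_1^{\,g}),
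\]
where
\[
H_1=[2]+(\chi_1-\tau_1)\,\frac{[2]\tau_1-4p/[p]}{\Delta^2}.
\]

\begin{ex}
For $g=0$ we have $\Phi_0=\tau_1/\Delta$. The resulting functional kills the multiples of $[p]$, by antisymmetry under $q\mapsto q^{-1}$. It sends $[1]$ to $1$, and $[2],\dots,[p-1]$ to $0$. For $a,b<p$, the product $[a][b]$ is congruent modulo $[p]$ to the sum of the $[e]$ with $a+b+e$ odd and
\[
|a-b|+1\le e\le\min(a+b-1,\ 2p-1-a-b).
\]
This is the recursion of \cite{Os2}.
\end{ex}

For $g=1$, equation \eqref{R} gives
\begin{align*}
\Phi_1&=[2]\Bigl(\frac{\tau_1}\Delta-\frac{2\tau_1}{\Delta^3}\Bigr)+\frac{8p(q^{-1}-q)}{\Delta^4}\\
&=[2]+\sum_{a\ge2}Q^{2a}\Bigl(2(1-a^2)[2]+8p\tbinom{a+1}3(q^{-1}-q)\Bigr).
\end{align*}
Taking constant terms, we obtain the following.

\begin{cor}
Let all $e_i\le p$, and write $\prod_i[e_i]=\sum_ec_e[e]$. Then
\[
N_1(\{e_i\}_i)=c_2+\sum_{a\ge2}(a^2-1)\Bigl(c_{2ap-2}-c_{2ap+2}-\frac{2ap}3\bigl(c_{2ap-2}-2c_{2ap}+c_{2ap+2}\bigr)\Bigr).
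\]
\end{cor}

Here $c_2$ is the answer in characteristic $0$. For maps of degree $2p$ with $4p-3$ simple ramification points prescribed, the count drops by $4p-3$. For instance, a general elliptic curve has $42$ maps of degree $6$ ramified at nine general points in characteristic $0$, but $33$ separable ones in characteristic $3$.

\begin{ex}\label{two}
Theorem \ref{petri} fails for $p=2$. Take $g=1$, $d=3$ and $e_1=e_2=e_3=2$. Pencils with this ramification exist, since the Schubert number is $2$. They are separable, because an inseparable pencil has degree at least $4$. For general $P_i$ they have no base points, because no $g^1_2$ is ramified at two of the $P_i$.

In characteristic $2$ the different is even, so here it equals $2\sum P_i$. Thus $\Omega\otimes L^{-2}(2\sum P_i)$ has a nonzero section $\omega$. In the notation of the proof of Corollary \ref{smooth}, put $\xi=\omega\phi^\vee$. The residues of $\xi\phi$ lie in the three independent lines $\Hom(V/\ell_i,\ell_i)$ and sum to zero, so they vanish. The obstruction space is therefore nonzero, and the scheme of maps is not smooth of dimension $0$.
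\end{ex}

We end with two questions that our arguments do not settle.

\begin{ques}
For $p=2$, is there a formula like \eqref{formula} for the number of maps counted with multiplicity?
\end{ques}

\begin{ques}
Can towers of bundles of higher rank be used to count separable linear series of higher dimension?
\end{ques}

\begin{thebibliography}{AKLPR}
\bibitem[AF]{AF} G. Almkvist and R. Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\mathbb Z/p\mathbb Z$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. 641, Springer, 1978.
\bibitem[AKLPR]{AKLPR} D. Aranha, A. A. Khan, A. Latyntsev, H. Park and C. Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652.
\bibitem[COP]{COP} M. Chan, B. Osserman and N. Pflueger, \emph{The Gieseker--Petri theorem and imposed ramification}, arXiv:1804.00178.
\bibitem[Gi]{Gi} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982).
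\bibitem[JP]{JP} K. Joshi and C. Pauly, \emph{Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. 274 (2015).
\bibitem[KL]{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
\bibitem[Lo]{Lo} A. Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. 125 (2003).
\bibitem[Mo]{Mo} S. Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller theory}, AMS/IP, 1999.
\bibitem[Os1]{Os1} B. Osserman, \emph{The number of linear series on curves with given ramification}, Int. Math. Res. Not. (2003).
\bibitem[Os2]{Os2} B. Osserman, \emph{Self maps of $\P^1$ with prescribed ramification in characteristic $p$}, arXiv:math/0407445.
\bibitem[Os3]{Os3} B. Osserman, \emph{Deformations of covers, Brill--Noether theory, and wild ramification}, Math. Res. Lett. 12 (2005).
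\bibitem[Os4]{Os4} B. Osserman, \emph{Linear series and the existence of branched covers}, Compos. Math. 144 (2008).
\bibitem[Os5]{Os5} B. Osserman, \emph{Brill--Noether loci with fixed determinant in rank $2$}, Internat. J. Math. 24 (2013).
\bibitem[Sc]{Sc} S. Schieder, \emph{Picard--Lefschetz oscillators for the Drinfeld--Lafforgue--Vinberg degeneration for $\mathrm{SL}_2$}, Duke Math. J. 167 (2018).
\bibitem[Th]{Th} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).
\bibitem[Wa1]{Wa1} Y. Wakabayashi, \emph{Differential modules and dormant opers of higher level}, arXiv:2201.11266.
\bibitem[Wa2]{Wa2} Y. Wakabayashi, \emph{Arithmetic liftings and 2d TQFT for dormant opers of higher level}, arXiv:2209.08528.
\end{thebibliography}
\end{document}
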